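\documentclass[12pt]{article}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcounter{claims}
\newenvironment{claims}{\refstepcounter{claims}\par\medskip\noindent%
{{\bf (\theclaims)}~~}}{\par\medskip}
\newcommand{\claim}[2]{\begin{claims}{\em #2}\label{#1}\end{claims}}
\newcommand{\refclaim}[1]{(\ref{#1})}
\newcommand{\BB}{{\mathcal B}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{An asymptotic $3$-flow theorem for highly cyclically connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
\begin{abstract}
For every $\eps>0$, we prove that all $5$-regular graphs of sufficiently large cyclic
edge-connectivity have a circular $(3+\eps)$-flow. More generally, such $(4k+1)$-regular graphs
have a circular $(2+1/k+\eps)$-flow. Hence the conjectures of Tutte and Jaeger hold for these
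graphs up to an arbitrarily small error. We also show that a $3$-flow-critical graph with
$n\ge 5$ vertices has at most $3n-7$ edges.
\end{abstract}

All graphs are finite, and parallel edges are permitted.
For a real number $r\ge 2$, a \emph{circular $r$-flow} consists of an orientation of a graph and of
values from $[1,r-1]$ on its edges, such that the inflow equals the outflow at every vertex.
A graph has a circular $3$-flow exactly when it has a nowhere-zero $3$-flow, and this happens exactly when it has an
orientation in which the in-degree and the out-degree of each vertex agree modulo $3$.

Gr\"otzsch~\cite{grotzsch} proved that planar graphs without triangles are $3$-colorable.
Dvo\v{r}\'ak and Lidick\'y~\cite{dl} determined when a coloring of a cycle of length at most eight
fails to extend in such a graph. They pass to the dual graph, prescribe the difference between the out-degree and
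the in-degree at each vertex, and test a cut condition. They call the prescription a \emph{layout}.
Each $5$-face doubles the number of layouts, since its difference may be $3$ or $-3$,
and in their setting there are at most two such faces.

The cut condition makes no use of planarity. The central question behind it is whether a good layout
exists when \emph{all} vertices have degree five. Indeed, Tutte's $3$-flow conjecture, which asserts that
every $4$-edge-connected graph has a nowhere-zero $3$-flow and which contains the theorem of Gr\"otzsch by duality,
is equivalent to its restriction to $5$-regular graphs. Jaeger~\cite{jaeger88} conjectured more generally that
$4k$-edge-connected graphs have circular $(2+1/k)$-flows, and this reduces to $(4k+1)$-regular graphs.
Han, Li, Wu and Zhang~\cite{hlwz} disproved his conjecture for all $k\ge 3$. The cases $k=1$ and $k=2$ are open.

We now summarize the positive results. Following the breakthrough of Thomassen~\cite{thomassen},
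Lov\'asz, Thomassen, Wu and Zhang~\cite{ltwz} showed that edge-connectivity $6k$ suffices.
Jafari~\cite{jafari} recently lowered this to $4k+2$. His method, in the form given by Naserasr~\cite{naserasr},
provides a circular $r$-flow with
$$r<2+\frac{4}{4k-1}$$
in every $(4k+1)$-edge-connected graph. For $5$-regular graphs the bound is $10/3$. It comes from packing
spanning trees, and thus it is limited by the number of edges, however well connected the graph may be.

The conjectured value is known for random regular graphs. This was proved by Pra{\l}at and Wormald~\cite{pw} for $k=1$,
by Delcourt, Huq and Pra{\l}at~\cite{dhp} for $k=2$, and by Alon and Pra{\l}at~\cite{ap} for large $k$; see also
Jafari~\cite{jafari2}. The argument of~\cite{ap} applies to very good spectral expanders as well.

We replace randomness and expansion by a condition on cuts of bounded size.
A graph is \emph{cyclically $K$-edge-connected} if it contains two disjoint cycles and each edge-cut with a cycle on
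both sides has at least $K$ edges. For cubic graphs and $5$-flows, this condition was used by Steffen~\cite{steffen},
with $K$ growing with the oddness of the graph. In our main result, $K$ does not depend on the graph.

\begin{theorem}\label{thm-main}
For every integer $k\ge 1$ and every $\eps>0$, there exists $K$ such that every cyclically $K$-edge-connected
$(4k+1)$-regular graph has a circular $(2+1/k+\eps)$-flow. In particular, every $5$-regular graph of sufficiently
large cyclic edge-connectivity has a circular $(3+\eps)$-flow.
\end{theorem}

As far as we know, no constant bound on the cyclic edge-connectivity was previously known to give any fixed
improvement of the value $2+4/(4k-1)$. The theorem covers expanders of large girth with an arbitrarily small fixed
expansion ratio, and it also covers huge graphs that can be halved by deleting a bounded number of edges.

Our second result concerns the flow counterpart of critical graphs. A graph is \emph{$3$-flow-critical} if it has no
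nowhere-zero $3$-flow, but contracting any edge results in a graph that has one.
Li, Ma, Shi, Wang and Wu~\cite{lmsww} proved that such a graph on $n$ vertices has at most $4n-10$ edges. They conjectured
that $3n-8$ is the correct bound for $n\ge 7$, which would be tight. Partial results were obtained by Dvo\v{r}\'ak and
Mohar~\cite{dm} and by \'Arnad\'ottir et al.~\cite{flowcrit}, and the theorem of Jafari directly gives $3n-4$.

\begin{theorem}\label{thm-density}
Every $3$-flow-critical graph with $n\ge 5$ vertices has at most $3n-7$ edges.
\end{theorem}

Both results stop short of the conjectures. We were unable to take $\eps=0$ in Theorem~\ref{thm-main},
and Theorem~\ref{thm-density} misses the conjectured bound by one edge.

Section~\ref{sec-layouts} relates flows to layouts, and Section~\ref{sec-density} contains the short proof of
Theorem~\ref{thm-density}. In Section~\ref{sec-approx} we show that large girth alone gives a layout with a tiny error
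at each vertex. Such errors can add up over a large set with a small boundary, and
Section~\ref{sec-balance} develops a way to cancel them. We prove Theorem~\ref{thm-main} in Section~\ref{sec-main}.

\section{Flows and layouts}\label{sec-layouts}

Let $G$ be a graph with vertex set $V$. For disjoint sets $A,B\subseteq V$, let $e(A,B)$ be the number of edges between
them and let $e(A)$ be the number of edges inside $A$. We put $d(A)=e(A,V\setminus A)$, and we add a subscript if the graph is not clear.
For a function $b$ on $V$, let $b(A)=\sum_{v\in A}b(v)$.

A \emph{flux} $h$ assigns a real number $h(u,v)$ to each edge $uv$ traversed from $u$ to $v$, so that $h(v,u)=-h(u,v)$.
We let $\partial h(u)$ be the sum of $h(u,v)$ over the edges $uv$ at $u$. We view an orientation as a flux with
values $\pm1$. For both fluxes and functions, $\|\cdot\|$ denotes the largest absolute value.

The next two lemmas are standard.

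\begin{lemma}\label{lemma-cut}
Let $b:V\to\mathbb R$ and $c,\lambda\ge 0$. If $|b(S)|\le c\,d(S)+\lambda|S|$ for all $S\subseteq V$, then there exists a flux
$h$ with $\|h\|\le c$ and $\|b-\partial h\|\le\lambda$.
\end{lemma}
\begin{proof}
Give the edges capacity $c$. Add a vertex with supply $-b(V)$, join it to all other vertices by edges of
capacity $\lambda$, and apply the max-flow min-cut theorem.
\end{proof}

\begin{lemma}\label{lemma-orient}
Let $b:V\to\mathbb Z$ satisfy $b(v)\equiv\deg(v)\pmod 2$ for all $v\in V$ and $|b(S)|\le d(S)$ for all $S\subseteq V$.
Then $G$ has an orientation $D$ with $\partial D=b$.
\end{lemma}
\begin{proof}
By the integral max-flow min-cut theorem, there is a flux with values in $\{-1,0,1\}$ and with boundary $b$.
The edges of value $0$ form a subgraph with all degrees even, and we orient them along edge-disjoint cycles.
\end{proof}

From now on, $q=2k+1$ and $\Delta=2q-1=4k+1$. In a $\Delta$-regular graph, we record a \emph{layout} by
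a function $\sigma:V\to\{-1,1\}$; the difference prescribed at $v$ is $q\sigma(v)$. The following lemma is a
form of the criterion of Jaeger~\cite{jaeger75} in terms of balanced valuations.

\begin{lemma}\label{lemma-layout}
Let $G$ be $\Delta$-regular and let $0\le\eps\le 1$. If there exist a layout $\sigma$ and a flux $h$ with $\partial h=q\sigma$ and
$\|h\|\le 1+\eps$, then $G$ has a circular $r$-flow for $r=2q/(q-1-\eps)$.
\end{lemma}
\begin{proof}
We have $|\sigma(S)|\le (1+\eps)d(S)/q\le d(S)$ for every $S$. Lemma~\ref{lemma-orient} gives an orientation $D$ with
$\partial D=\sigma$. Then $\partial(qD-h)=0$, and the values of $qD-h$ in the direction of $D$ lie between $q-1-\eps$ and $q+1+\eps$.
It remains to divide them by $q-1-\eps$.
\end{proof}

Note that $r$ tends to $2+1/k$ as $\eps$ tends to $0$. We use the theorem of Jafari in the following formulation, which is
due to Naserasr.

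\begin{theorem}[Jafari~\cite{jafari}, Naserasr~\cite{naserasr}]\label{thm-jafari}
Let $H$ be a connected loopless graph with a probability distribution on its spanning trees, and let $p(e)$ be the probability that the
random tree contains the edge $e$. If $\beta:V(H)\to\mathbb R$ has an integer sum, then there exists a flux $h$ such that
$\partial h\equiv\beta\pmod 1$ and the absolute value of $h$ on each edge $e$ is at most $p(e)/2$.
\end{theorem}

Let us say that a graph is \emph{$K$-robust} if it has girth at least $K$ and each edge-cut with a cycle on both sides has at
least $K$ edges. We will repeatedly use that if a set $S$ induces a forest in a $\Delta$-regular graph, then
$d(S)\ge(\Delta-2)|S|$.

\begin{lemma}\label{lemma-girth}
Every cyclically $\Delta K$-edge-connected $\Delta$-regular graph is $K$-robust.
\end{lemma}
\begin{proof}
Let $S$ be the vertex set of a shortest cycle, so that $d(S)\le(\Delta-2)|S|$. If $G-S$ contains a cycle, then $\Delta K\le d(S)$.
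Otherwise $d(S)\ge(\Delta-2)|V\setminus S|$, and so $|V|\le 2|S|$. Since some cut separates two cycles, we get
$\Delta K\le |E(G)|\le\Delta|S|$. In both cases, $|S|\ge K$.
\end{proof}

\section{Edges in critical graphs}\label{sec-density}

A graph $H$ is \emph{$\mathbb Z_3$-connected} if for each $\beta:V(H)\to\mathbb Z_3$ with zero sum, some orientation $D$ of $H$
satisfies $\partial D\equiv\beta\pmod 3$. The idea of the next proof is to make up for missing edges by light
auxiliary ones, whose effect on any cut is then removed by parity.

\begin{proof}[Proof of Theorem~\ref{thm-density}]
Let $G$ be $3$-flow-critical. Clearly $G$ has no loops. Moreover, $G$ has no $\mathbb Z_3$-connected subgraph $H$ containing an edge $e$.
Otherwise, take an orientation of $G/e$ that is balanced modulo $3$, and retain it outside of $E(H)$. The remaining imbalances lie on $V(H)$
and sum to zero, and so they can be cancelled by orienting $H$. Two parallel edges form a $\mathbb Z_3$-connected graph, and hence $G$ is simple.

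Suppose that $|E(G)|\ge 3n-6$. Let $H$ be a minimal subgraph of $G$ with $m\ge 5$ vertices and at least $3m-6$ edges.
Then $H$ has exactly $3m-6$ edges. Each set $X$ of at least three vertices spans at most $3|X|-6$ edges of $H$: this follows from minimality
if $|X|\ge 5$, and from simplicity otherwise.

Add to $H$ ten new edges forming a complete graph on five of its vertices. Let $p(e)=1/3$ for the old edges and $p(e)=1/10$ for the new ones.
The sum of $p$ is $m-1$, and its sum over the edges inside any non-empty set $X$ is at most $|X|-1$.
By the description of the spanning tree polytope~\cite{edmonds}, $p$ arises from a distribution on the spanning trees of the enlarged graph.

Consider any $\beta:V(H)\to\mathbb Z_3$ with zero sum. Choose integers $b(v)$ with $b(v)\equiv\beta(v)\pmod 3$ and
$b(v)\equiv\deg_H(v)\pmod 2$. Their sum is divisible by $6$. Apply Theorem~\ref{thm-jafari} to $b/6$ and multiply the flux by $6$.
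We obtain a flux $h$ with $\partial h\equiv b\pmod 6$, bounded by $1$ on the old edges and by $3/10$ on the new ones.
A cut contains at most six new edges, and thus $|\partial h(S)|<d_H(S)+2$ for every $S$. Since $\partial h(S)$ is an integer of the same
parity as $d_H(S)$, we have $|\partial h(S)|\le d_H(S)$. By Lemma~\ref{lemma-orient}, $H$ has an orientation with boundary $\partial h$.
Therefore $H$ is $\mathbb Z_3$-connected, which is a contradiction.
\end{proof}

\section{Approximate layouts}\label{sec-approx}

For a layout $\sigma$ and a flux $h$, we call $q\sigma-\partial h$ the \emph{error} of the pair $(\sigma,h)$.
To \emph{flip} a vertex is to change the sign of $\sigma$ at this vertex. The following lemma is the source of the value
$2+1/k$. It shows that a layout which no single flip improves satisfies the cut condition almost exactly.

\begin{lemma}\label{lemma-approx}
Let $G$ be a $\Delta$-regular graph of girth at least $g$, and let $\lambda=(q+1)/g$. There exists a layout $\sigma$ such that
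$$q|\sigma(S)|\le d(S)+\lambda|S|\qquad\text{for all $S\subseteq V$.}$$
\end{lemma}
\begin{proof}
For a layout $\sigma$, let $b_\sigma(S)=q\sigma(S)-d(S)$ and $m(\sigma)=\max_S b_\sigma(S)$. Passing to complements shows that
$m(-\sigma)=m(\sigma)-q\sigma(V)$. Choose $\sigma$ to minimize
$$\Phi(\sigma)=m(\sigma)+m(-\sigma)=2m(\sigma)-q\sigma(V),$$
and write $b=b_\sigma$. Suppose that $\sigma$ violates the conclusion. Since $\Phi(-\sigma)=\Phi(\sigma)$, we can assume that the
maximum of $b(S)-\lambda|S|$ is positive. Let $S$ attain this maximum.

For $Y\subseteq S$, let $c(Y)=b(S)-b(S\setminus Y)$. The choice of $S$ gives $c(Y)\ge\lambda|Y|$.
Let $j(y)$ be the number of edges from $y\in S$ to $V\setminus S$. Counting edges, we obtain
$$c(\{y\})=q\sigma(y)+\Delta-2j(y)\qquad\text{and}\qquad c(Y)=\sum_{y\in Y}c(\{y\})-2e(Y).$$
As $q$ and $\Delta$ are odd, the positive integer $c(\{y\})$ is even, and thus it is at least $2$.
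Furthermore, $b(S)=\sum_{y\in S}(q\sigma(y)-j(y))$ is positive. Hence some $u\in S$ satisfies $\sigma(u)=1$ and $j(u)\le q-1$,
and consequently $c(\{u\})\ge q+1$. We claim that
\claim{cl-gain}{every set $Y\subseteq S$ containing $u$ satisfies $c(Y)\ge q+1$.}
The function $c$ is nonnegative and additive over the components of $G[Y]$, and so we can assume that $G[Y]$ is connected.
If it is a tree, then $c(Y)\ge (q+1)+2(|Y|-1)-2(|Y|-1)$. Otherwise $|Y|\ge g$, and $c(Y)\ge\lambda g=q+1$. This proves \refclaim{cl-gain}.

Let $\sigma'$ arise from $\sigma$ by flipping $u$, and consider any $A\subseteq V$. If $u\in A$, then
$b_{\sigma'}(A)=b(A)-2q\le m(\sigma)-(q+1)$. If $u\notin A$, then the submodularity of $d$ and \refclaim{cl-gain} give
$$b_{\sigma'}(A)=b(A)\le b(A\cup S)+b(A\cap S)-b(S)\le m(\sigma)-c(S\setminus A)\le m(\sigma)-(q+1).$$
Therefore $\Phi(\sigma')\le\Phi(\sigma)-2(q+1)+2q<\Phi(\sigma)$, contrary to the choice of $\sigma$.
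\end{proof}

Flipping a vertex changes its error by $2q$. We now show that this change can be spread thinly over a ball of bounded radius,
without raising the flux above $1$.

\begin{lemma}\label{lemma-flip}
Let $\delta>0$ and $R=\lceil 1/\delta\rceil$, and let $G$ be a $\Delta$-regular graph of girth greater than $2R$. Let $\sigma$ be a layout and let $h$ be a flux
such that $\|h\|\le 1$ and $\|q\sigma-\partial h\|\le 2q\delta$. Let $\sigma'$ arise by flipping a vertex $u$, and let $B$ be the ball of
radius $R$ around $u$. Then there exist a flux $h'$ and a probability distribution $\mu$ on $B$ such that $\|h'\|\le 1$, $\|\mu\|\le\delta$,
the fluxes $h'$ and $h$ agree outside of $G[B]$, and
$$q\sigma'-\partial h'=q\sigma-\partial h-2q\sigma(u)\mu.$$
\end{lemma}
\begin{proof}
By symmetry, assume that $\sigma(u)=1$. Form a network on $B$, in which each edge $xy$ gives an arc from $x$ to $y$ of capacity $1+h(x,y)$
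and an arc from $y$ to $x$ of capacity $1+h(y,x)$. Join each vertex of $B$ to a new sink by an arc of capacity $2q\delta$.

We claim that the arcs leaving any set $Y\subseteq B$ with $u\in Y$ have total capacity at least $2q$. It suffices to consider the case that $G[Y]$ is
connected. If $Y$ contains a vertex at distance $R$ from $u$, then $|Y|>R$, and the arcs to the sink are enough.
Otherwise, $G[Y]$ is a tree and all edges leaving $Y$ belong to $G[B]$. The capacity is then
\begin{align*}
d(Y)+\partial h(Y)+2q\delta|Y|&\ge d(Y)+q\sigma(Y)\\
&\ge (2q-3)|Y|+q(2-|Y|)\ge 2q,
\end{align*}
because $q\ge 3$. Hence we can send $2q$ units from $u$ to the sink. Let $2q\mu(x)$ be the amount that goes from $x$ directly to the sink,
and let $f$ be the net flux on the edges of $G[B]$. Then $\partial f=2q(\mathbf 1_u-\mu)$, and $f(x,y)\le 1+h(x,y)$ holds for both directions of every edge.
The flux $h'=h-f$ has the required properties.
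\end{proof}

\section{Cancelling small errors}\label{sec-balance}

A \emph{system of sites} in a graph is a family $\BB$ of pairwise disjoint vertex sets, each inducing a connected subgraph.
A probability distribution is \emph{$\delta$-thin} if all its values are at most $\delta$. The goal of this section is the following theorem.
The order of the quantifiers matters: $\delta$ is fixed before the density of the sites is known.

\begin{theorem}\label{thm-balance}
For every $\eta\in(0,1)$ there exists $\delta>0$ such that for every integer $N\ge 1$ there exist $\alpha>0$ and $K$ with the following property.
Let $G$ be a $K$-robust $\Delta$-regular graph, and let $\BB$ be a system of sites in $G$ such that
\begin{itemize}
\item[(a)] each $B\in\BB$ carries $\delta$-thin probability distributions $\mu_B^+$ and $\mu_B^-$, and
\item[(b)] each $S\subseteq V$ with $d(S)\le|S|/N$ contains at least $|S|/N$ sites.
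\end{itemize}
If $\rho:V\to\mathbb R$ has an integer sum and $\|\rho\|\le\alpha$, then there exist disjoint families $\BB^+,\BB^-\subseteq\BB$
and a flux $g$ with $\|g\|\le\eta$ such that
$$\partial g=\rho+\sum_{B\in\BB^+}\mu_B^+-\sum_{B\in\BB^-}\mu_B^-.$$
\end{theorem}

We first deal with graphs that expand weakly. A graph $H$ is \emph{expanding} if its maximum degree is at most $\Delta$ and
$d_H(A)\ge |A|^{2/3}/4$ for each set $A$ of at most half of its vertices. Such a graph is connected.

For a function $p$ on $V(H)$, let $\nabla p$ be the flux given by $\nabla p(u,v)=p(u)-p(v)$. Each function $\nu$ with zero sum has a
\emph{potential} $p$, that is, a solution to $\partial\nabla p=\nu$, and $p$ is unique up to an additive constant. The \emph{energy} of $\nu$ is
$$\EE(\nu)=\langle\nu,p\rangle=\sum_{uv\in E(H)}(p(u)-p(v))^2.$$
If $\nu'$ also has zero sum, then $\EE(\nu+\nu')=\EE(\nu)+2\langle\nu',p\rangle+\EE(\nu')$.
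The proof of the next lemma is the usual derivation of a Sobolev inequality from an isoperimetric one.

\begin{lemma}\label{lemma-energy}
If $\mu$ and $\mu'$ are $\delta$-thin probability distributions on an expanding graph, then $\EE(\mu-\mu')\le 4096\Delta\delta^{1/3}$.
\end{lemma}
\begin{proof}
Let $y\ge 0$ be a function that is positive on at most half of the vertices. By the inequality of Minkowski, the expansion, and the
Cauchy--Schwarz inequality,
\begin{align*}
\|y\|_6^4=\|y^4\|_{3/2}&\le\int_0^\infty|\{v:y(v)^4>t\}|^{2/3}\,dt\le 4\sum_{uv}|y(u)^4-y(v)^4|\\
&\le 16\sum_{uv}\max(y(u),y(v))^3\,|y(u)-y(v)|\le 16\sqrt\Delta\,\|y\|_6^3\,\|\nabla y\|_2.
\end{align*}
Thus $\|y\|_6\le 16\sqrt\Delta\|\nabla y\|_2$. Let $\EE=\EE(\mu-\mu')$, and let $p$ be a potential of $\mu-\mu'$ with median $0$.
Applying the inequality to the positive and the negative part of $p$, we get $\|p\|_6\le 32\sqrt{\Delta\EE}$.
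A $\delta$-thin distribution has $\ell_{6/5}$-norm at most $\delta^{1/6}$. By the inequality of H\"older,
$\EE=\langle\mu-\mu',p\rangle\le 64\,\delta^{1/6}\sqrt{\Delta\EE}$, and the lemma follows.
\end{proof}

Next, we approximate a small nonnegative function by a sum of thin distributions. The choice of a minimizer of the energy is inspired by
the proof of Theorem~\ref{thm-jafari}, which according to~\cite{naserasr} builds on a method of Alon, Buci\'c and Davies.
Here we additionally allow a small flux free of charge. This forces the extreme level sets of the potential to contain the sites that we need.

\begin{lemma}\label{lemma-round}
Let $\theta,\gamma\in(0,1)$ and $\delta=(\theta^2/(2048\Delta))^3$. Let $H$ be an expanding graph with a system of sites $\BB$, where each
$B\in\BB$ carries a $\delta$-thin probability distribution $\mu_B$. Suppose that each set $A$ with $d_H(A)\le\gamma|A|$ contains at least $\gamma|A|$ sites.
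If $a:V(H)\to[0,\gamma\theta]$ has an integer sum, then there exist $\BB'\subseteq\BB$ and a flux $g$ with $\|g\|\le 2\theta$ such that
$\partial g=\sum_{B\in\BB'}\mu_B-a$.
\end{lemma}
\begin{proof}
There are at least $\gamma|V(H)|\ge a(V(H))$ sites. Choose a family $\BB'$ of exactly $a(V(H))$ sites and a flux $f$ with $\|f\|\le\theta$ so that
$$\nu=\sum_{B\in\BB'}\mu_B-a-\partial f$$
has the least possible energy. Let $p$ be a potential of $\nu$ and let $\omega=\max p-\min p$. It suffices to prove that $\omega\le\theta$,
since then we can take $g=f+\nabla p$. So assume that $\omega>0$.

If $uv$ is an edge with $p(u)>p(v)$, then $f(u,v)=\theta$, as otherwise a slight increase of $f(u,v)$ would lower the energy.
Let $S$ and $T$ be the sets on which $p$ attains its maximum and its minimum, respectively. Then $\partial f(S)=\theta d_H(S)$ and
$\partial f(T)=-\theta d_H(T)$. Since $H$ is connected, we also have $\nu(S)>0>\nu(T)$.

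The inequality $\nu(S)>0$ implies $\sum_{B\in\BB'}\mu_B(S)>\theta d_H(S)$. The sites are disjoint and connected, and thus at most
$d_H(S)$ of them meet $S$ without being contained in it. Consequently, some $B_1\in\BB'$ satisfies $\mu_{B_1}(S)\ge\theta$.

The inequality $\nu(T)<0$ implies
$$\sum_{B\in\BB'}\mu_B(T)+\theta d_H(T)<a(T)\le\gamma\theta|T|.$$
Hence $d_H(T)<\gamma|T|$, and $T$ contains at least $\gamma|T|$ sites. Fewer than $\gamma\theta|T|$ of them belong to $\BB'$, and so
$T$ contains a site $B_2\notin\BB'$.

Replace $B_1$ by $B_2$ in $\BB'$. This does not lower the energy, and $\langle\mu_{B_2}-\mu_{B_1},p\rangle\le-\theta\omega$.
By Lemma~\ref{lemma-energy},
$$2\theta\omega\le\EE(\mu_{B_2}-\mu_{B_1})\le 4096\Delta\delta^{1/3}=2\theta^2,$$
as required.
\end{proof}

To prove Theorem~\ref{thm-balance}, we extract expanding pieces from $G$, in the spirit of the sublinear expanders of Koml\'os and
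Szemer\'edi~\cite{ks}. We also need the splitting theorem of Lov\'asz~\cite{lovasz} and Mader~\cite{mader}. It states that if all degrees
of a graph are even, then the edges at any given vertex can be split off in pairs so that the local edge-connectivities between the other vertices are preserved.

\begin{proof}[Proof of Theorem~\ref{thm-balance}]
Let $\theta=\eta/5$ and let $\delta$ be as in Lemma~\ref{lemma-round}. Given $N$, let
$$\gamma=\frac1{4N},\qquad\alpha=\frac{\gamma\theta}6,\qquad K\ge\max\left\{\Bigl(\frac2\gamma\Bigr)^{12},\frac4{\gamma\theta}\right\},$$
with $K$ an integer. Put $\kappa=\alpha/\gamma+1/K$. These constants satisfy $\kappa\le\theta$ and $\alpha+2\gamma\kappa+1/K\le\gamma\theta$.

Let $F(s)=s+s^{3/4}$. We call a non-empty set $X\subseteq V$ \emph{heavy} if $d(X)\le\gamma F(|X|)$; for instance, $V$ is heavy.
Choose a maximal family of pairwise disjoint inclusion-wise minimal heavy sets, and call its members \emph{pieces}. There is at least one piece.
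Let $U$ be the set of vertices that belong to no piece. No subset of $U$ is heavy, and thus
\claim{cl-rest}{every set $S\subseteq U$ satisfies $d(S)\ge\gamma|S|$.}
A piece $X$ satisfies $d(X)\le 2\gamma|X|<|X|$, and so it does not induce a forest. In particular, $|X|\ge K$.

Fix a piece $X$. For $A\subseteq X$, let $d_X(A)=e(A,X\setminus A)$. We claim that
\claim{cl-ext}{every set $A\subseteq X$ satisfies $e(A,V\setminus X)\le d_X(A)+2\gamma|A|$.}
This is clear if $A$ is empty or equal to $X$. Otherwise $X\setminus A$ is not heavy, and therefore
\begin{align*}
e(A,V\setminus X)-d_X(A)&=d(X)-d(X\setminus A)\\
&\le\gamma\bigl(F(|X|)-F(|X|-|A|)\bigr)\le 2\gamma|A|.
\end{align*}
It follows that $d(A)\le 2d_X(A)+2\gamma|A|$. If $d_X(A)\le\gamma|A|$, then this gives $d(A)\le|A|/N$. By (b),
\claim{cl-sites}{every set $A\subseteq X$ with $d_X(A)\le\gamma|A|$ contains at least $4\gamma|A|$ sites.}
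Next, we show that
\claim{cl-exp}{the graph $G[X]$ is expanding.}
Let $A\subset X$ with $0<|A|\le|X|/2$. If $|A|<K$, then $A$ induces a forest. Hence $|A|\le d(A)\le 2d_X(A)+2\gamma|A|$, and $d_X(A)\ge|A|/4$.
Suppose that $|A|\ge K$. Neither $A$ nor $X\setminus A$ is heavy, and so
$$2d_X(A)=d(A)+d(X\setminus A)-d(X)\ge\gamma\bigl(|A|^{3/4}+|X\setminus A|^{3/4}-|X|^{3/4}\bigr).$$
By concavity, $|X|^{3/4}-|X\setminus A|^{3/4}\le\frac34|A|\,|X\setminus A|^{-1/4}\le\frac34|A|^{3/4}$.
Therefore $d_X(A)\ge\gamma|A|^{3/4}/8\ge|A|^{2/3}/4$ by the choice of $K$. This proves \refclaim{cl-exp}.

We now move the error into the pieces. We claim that
\claim{cl-route}{there exists a flux $g_1$ with $\|g_1\|\le\kappa$, equal to zero on the edges inside the pieces, such that
$\rho_1=\rho-\partial g_1$ vanishes on $U$ and has an integer sum on each piece.}
First, identify all the pieces to a single vertex with supply $-\rho(U)$. By \refclaim{cl-rest}, we have $|\rho(S)|\le(\alpha/\gamma)d(S)$
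for $S\subseteq U$. Lemma~\ref{lemma-cut} with $\lambda=0$ gives a flux $g'$ with $\|g'\|\le\alpha/\gamma$ and $\partial g'=\rho$ on $U$.
For each piece $X$, let $\beta(X)=(\rho-\partial g')(X)$. These numbers add up to the integer $\rho(V)$. If there is only one piece, then we take $g_1=g'$.

Otherwise, contract each piece to its own vertex, delete the loops and double all edges. Each piece contains a cycle and $G$ is $K$-robust,
and thus any two of the contracted vertices are joined by $2K$ edge-disjoint paths. Split off all vertices of $U$ and discard the loops.
The result is a $2K$-edge-connected graph $H$ on the pieces, whose edges correspond to edge-disjoint trails in the doubled graph.
By the theorem of Nash-Williams~\cite{nw} and Tutte, $H$ has $K$ edge-disjoint spanning trees. Theorem~\ref{thm-jafari}, applied to the uniform distribution on these trees,
gives a flux on $H$ bounded by $1/(2K)$ whose boundary is congruent to $\beta$ modulo $1$. Send this flux along the trails.
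We obtain a flux $g''$ on $G$ such that $\|g''\|\le 1/K$, $\partial g''=0$ on $U$, and $\partial g''(X)\equiv\beta(X)\pmod 1$ for each piece $X$.
Then $g_1=g'+g''$ satisfies \refclaim{cl-route}.

It remains to treat each piece $X$ separately, using only the edges of $G[X]$ and the sites contained in $X$.
By \refclaim{cl-ext}, every set $A\subseteq X$ satisfies
$$|\rho_1(A)|\le\alpha|A|+\kappa\,e(A,V\setminus X)\le\kappa\,d_X(A)+(\alpha+2\gamma\kappa)|A|.$$
By Lemma~\ref{lemma-cut}, there is a flux $g_2$ on $G[X]$ with $\|g_2\|\le\kappa$ such that $\rho_2=\rho_1-\partial g_2$ is bounded by
$\alpha+2\gamma\kappa$ on $X$. The sum $\rho_2(X)$ is an integer. Adding the same constant from $[0,1/|X|)$ to the positive and the negative part of $\rho_2$,
we can write $\rho_2=a^--a^+$ on $X$, where $a^+$ and $a^-$ have integer sums and take values in $[0,\gamma\theta]$.

By \refclaim{cl-sites} and \refclaim{cl-exp}, Lemma~\ref{lemma-round} applies to $G[X]$, the function $a^+$ and the distributions $\mu_B^+$.
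It gives a family $\BB_X^+$ and a flux $g^+$ with $\|g^+\|\le 2\theta$ and $\partial g^+=\sum_{B\in\BB_X^+}\mu_B^+-a^+$.
If $A\subseteq X$ and $d_X(A)\le\gamma|A|$, then the number of members of $\BB_X^+$ contained in $A$ is at most
$$\sum_{B\in\BB_X^+}\mu_B^+(A)\le a^+(A)+2\theta d_X(A)\le 3\gamma|A|.$$
By \refclaim{cl-sites}, $A$ contains at least $\gamma|A|$ other sites. Hence we can apply Lemma~\ref{lemma-round} once more, to $a^-$ and
the distributions $\mu_B^-$ on the sites not in $\BB_X^+$. We obtain a family $\BB_X^-$ and a flux $g^-$ with $\|g^-\|\le 2\theta$ and
$\partial g^-=\sum_{B\in\BB_X^-}\mu_B^--a^-$.

Let $\BB^+$ and $\BB^-$ be the unions of these families over all pieces. Let $g$ be equal to $g_2+g^+-g^-$ inside each piece and to $g_1$ elsewhere.
Then $g$ has the required boundary, and $\|g\|\le\kappa+4\theta\le\eta$.
\end{proof}

\section{Graphs of large cyclic edge-connectivity}\label{sec-main}

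We can now combine the approximate layout with the cancellation of errors.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
By Lemmas~\ref{lemma-layout} and \ref{lemma-girth}, it suffices to prove the following for each $\eps\in(0,1)$: if $K$ is sufficiently large, then every
$K$-robust $\Delta$-regular graph $G$ has a layout and a flux with zero error such that the flux is bounded by $1+\eps$.

Let $\eta=\eps/(2q)$, and let $\delta$ be given by Theorem~\ref{thm-balance}. Put $R=\lceil1/\delta\rceil$, $M=\Delta^{3R+4}$ and $N=4\Delta M$.
Note that a ball of radius $3R+3$ has at most $M$ vertices. Let $\alpha$ and $K$ be given by Theorem~\ref{thm-balance} for this $N$.
Increase $K$ so that $K>2R$ and so that $\lambda=(q+1)/K$ is at most $\min\{1,2q\alpha,2q\delta\}$.

Let $\sigma$ be the layout from Lemma~\ref{lemma-approx}. By Lemma~\ref{lemma-cut}, there exists a flux $h$ with $\|h\|\le 1$ and
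$\|q\sigma-\partial h\|\le\lambda$. Let $\rho=(q\sigma-\partial h)/(2q)$. Then $\|\rho\|\le\alpha$. As $\Delta$ is odd, $|V|$ is even, and thus
$\rho(V)=\sigma(V)/2$ is an integer.

We say that a vertex $u$ is \emph{active} if $\sigma(u)=1$ and $u$ has a neighbor $u'$ with $\sigma(u')=-1$. Let $Z$ be a maximal set of active vertices
at pairwise distance greater than $2R+2$. The balls of radius $R+1$ around the vertices of $Z$ form a system of sites $\BB$.
The site $B$ around $u\in Z$ contains the balls of radius $R$ around both $u$ and $u'$. By Lemma~\ref{lemma-flip}, there are $\delta$-thin probability distributions
$\mu_B^+$ and $\mu_B^-$ on $B$ with the following property.
\claim{cl-switch}{By flipping $u'$ or $u$ and changing $h$ only on $G[B]$, we can change the error by $2q\mu_B^+$ or by $-2q\mu_B^-$, respectively,
while keeping $\|h\|\le 1$.}

Let us verify the condition (b) of Theorem~\ref{thm-balance}. Consider a set $S$ with $d(S)\le|S|/N$, and let $S^+$ and $S^-$ be its parts on which
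$\sigma$ is equal to $1$ and $-1$. Applying the inequality of Lemma~\ref{lemma-approx} to $S^+$ and $S^-$, we get
$$2|S|\le(q-\lambda)|S|\le d(S^+)+d(S^-)=d(S)+2e(S^+,S^-).$$
Hence $e(S^+,S^-)\ge|S|/2$, and $S$ contains at least $|S|/(2\Delta)$ active vertices. At most $M\,d(S)\le|S|/(4\Delta)$ vertices of $S$ are within
distance $3R+3$ of $V\setminus S$. Thus at least $|S|/(4\Delta)$ active vertices of $S$ are at distance greater than $3R+3$ from $V\setminus S$.
Each of them is within distance $2R+2$ of a vertex of $Z$, and the site around that vertex is contained in $S$. Any vertex of $Z$ is obtained in this way at most
$M$ times. Therefore $S$ contains at least $|S|/(4\Delta M)=|S|/N$ sites.

Let $\BB^+$, $\BB^-$ and $g$ be given by Theorem~\ref{thm-balance}. Perform the first operation of \refclaim{cl-switch} in each site of $\BB^+$ and
the second one in each site of $\BB^-$. The sites are disjoint, and so these operations do not interfere. We obtain a layout $\sigma'$ and a flux $h'$ with
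$\|h'\|\le 1$ and
$$q\sigma'-\partial h'=2q\Bigl(\rho+\sum_{B\in\BB^+}\mu_B^+-\sum_{B\in\BB^-}\mu_B^-\Bigr)=2q\,\partial g.$$
The flux $h'+2qg$ has boundary $q\sigma'$ and is bounded by $1+2q\eta=1+\eps$, as required.
\end{proof}

The loss of $\eps$ has a single cause. Theorem~\ref{thm-balance} needs a little spare capacity on every edge, and Lemma~\ref{lemma-approx} leaves none.
To gain it, one would have to deal with the layouts in which each vertex has exactly $q$ neighbors of the opposite sign. For them the cut condition is tight, and
flipping any single vertex violates it.

\end{document}
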